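\documentclass{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{restate}{Theorem}
\newcommand{\PEF}{\operatorname{\textsc{PropEF}}}
\newcommand{\eps}{\varepsilon}

\title{Envy-Free Division of Land\\ with Asymptotically Optimal Proportionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A square land-estate is to be divided among $n$ agents with different valuations, each of whom needs a square plot. No division can guarantee every agent more than $1/(2n)$ of the total value. The best known guarantee for envy-free divisions is of order $1/n^2$, and even when envy is allowed it is only $1/(4n-4)$. We prove that there is always an envy-free division giving every agent at least $1/(6n-8)$, and that as $n$ grows the guarantee improves to $(1-o(1))/(2n)$. The constant $2$ is optimal. Thus, to first order, neither envy-freeness nor disagreement about values reduces the share that can be guaranteed.
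\end{abstract}

\noindent Keywords: Fairness; Land Division; Cake Cutting; Envy Free; Squares; Independence Complex

\section{Introduction}

An interval can always be cut into $n$ sub-intervals so that no agent envies another and each agent gets at least $1/n$ of the total value \cite{Stromquist,Su}. Land differs from an interval because a plot is useful only if it has a reasonable shape. When the plots must be squares, some land has to stay unallocated, and a share of $1/n$ may be out of reach. One then asks for a \emph{$p$-proportional} division, which gives every agent a fraction at least $p$ of the total value, with $p$ as large as possible.

Segal-Halevi, Nitzan, Hassidim and Aumann studied this problem for a square land in two papers. In \cite{FS} they showed that $p=1/(2n)$ cannot be exceeded, that it is attainable when all agents have the same valuation, and that $p=1/(4n-4)$ is attainable in general. They conjectured that $1/(2n)$ is the true answer. Their divisions for different valuations may cause envy. In \cite{EFL} they constructed envy-free divisions with $p=4^{-\lceil\log_2 n\rceil}$, which lies between $1/(4n^2)$ and $1/n^2$, and asked whether order $1/n$ is possible. This paper addresses the following question:

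\begin{quote}
\emph{How close to $1/(2n)$ can the guarantee of an envy-free division into squares be?}
\end{quote}

\subsection{Results.}
The first theorem answers the question of \cite{EFL} with an explicit bound. A rectangle is \emph{$R$-fat} if its length/width ratio is at most $R$.

\begin{theorem}\label{thm:linear}
For every $n\ge2$, an envy-free and $p$-proportional allocation among $n$ agents exists in each of these cases:

(a) The land and the pieces are squares, and $p=1/(6n-8)$.

(b) The land and the pieces are $R$-fat rectangles, and $p=1/(6n-8)$.

(c) The land and the pieces are $d$-dimensional cubes, and $1/p=(2^{d+1}-2)(n-1)-(2^d-2)$.
\end{theorem}

Parts (a) and (b) improve on \cite{EFL} for every $n\geq5$. The second theorem, which is the main result, determines the optimal constant for squares.

\begin{theorem}\label{thm:main}
In cases (a) and (b), an envy-free and $p$-proportional allocation exists with
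\[
p\ \ge\ \frac{1}{2n+O(n^{75/76})}.
\]
\end{theorem}

Together with the upper bound of \cite{FS}, this shows that the best envy-free guarantee for squares is $(1-o(1))/(2n)$. Theorem~\ref{thm:main} is new even without envy-freeness: for large $n$ it nearly doubles the guarantee $1/(4n-4)$, and it proves the asymptotic form of the above conjecture.

We do not obtain the exact value $1/(2n)$. The error term is not optimized, and Theorem~\ref{thm:main} overtakes Theorem~\ref{thm:linear} only for very large $n$. Both are existence theorems.

\subsection{Challenges and solutions.}
The proof in \cite{EFL} applies Sperner's lemma to a family of partitions fixed in advance. We apply it to the agents' \emph{thresholds} instead, and let the geometry depend on the valuations. Each threshold vector determines a mixture of the valuations. The identical-valuation theorem of \cite{FS} gives many valuable squares for this mixture, and we trim them until nobody values a square above his threshold. The difficulty is that these squares jump as the thresholds vary.

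For Theorem~\ref{thm:linear} we remove the jumps by letting pieces appear gradually, with fractional weights. For Theorem~\ref{thm:main} this is too wasteful. The thresholds range over a simplex of dimension $n-1$, so $n-1$ jumps can occur together, and losing even one square per jump spoils the constant. We therefore distinguish two situations.
\begin{itemize}
\item Most squares are valuable to a noticeable fraction of the agents in the mixture. Then the mixture can be replaced by a small sample of agents. This reduces the number of simultaneous jumps to a small power of $n$, and a separator argument makes each jump cheap.
\item Many squares owe their value to a tiny fraction of the agents. Those agents value them very highly, so there is a large surplus of valuable squares, and a crude argument suffices.
\end{itemize}
The passage between the two situations needs care, since a surplus square may block two of the original squares. In the plane it can be shifted so that it blocks only one. It can then serve as a substitute for that one, at no loss.

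\subsection{Other related work.}
We know of no improvement on the $n$-agent bounds of \cite{FS,EFL} quoted above. Elkind, Segal-Halevi and Suksompong \cite{ESS} study land division under a different criterion, the maximin share.

Several of our tools are borrowed. The recursion in Section~\ref{sec:linear}, which quarters a square or shrinks a corner square, is adapted from the procedures of \cite{FS}; our contribution is to make it continuous. The use of independence complexes to find disjoint representatives goes back to Aharoni and Haxell \cite{AH} and Meshulam \cite{Meshulam}, and was applied to the division of multiple cakes in \cite{ABBSZ}. Lemma~\ref{lem:rep} combines Maurey's sampling argument with exponential-shift clustering \cite{MPVX}, in the spirit of the bounds on dimension by covering numbers in \cite{LW}. Lemma~\ref{lem:sep} is a form of the geometric separator theorem \cite{MTTV}, and its proof follows the idea of \cite{HP}.

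\subsection{Paper layout.}
Section~\ref{sec:model} gives the model and Section~\ref{sec:prelim} the common tools. Theorem~\ref{thm:linear} is proved in Section~\ref{sec:linear} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:future} lists open problems. Two technical lemmas are proved in Appendix~\ref{sec:app}.

\section{Model}\label{sec:model}

\subsection{Land and Pieces.}
The land is $C=[0,1]^d$, where $d=2$ except in Section~\ref{sec:linear}. Squares and cubes are closed, axis-parallel and, unless stated otherwise, contained in $C$. Two sets \emph{overlap} if their interiors intersect. A \emph{packing} is a set of pairwise non-overlapping squares. A family of squares has \emph{ply} at most $m$ if no point is interior to more than $m$ of them.

Case (b) of both theorems follows from case (a) by rescaling one axis, as in \cite{EFL}, so we do not discuss it further.

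\subsection{Agents and Fairness.}
Agent $i\in\{1,\dots,n\}$ has a nonzero value measure $V_i$ on $C$ with a bounded non-negative density. An \emph{allocation} consists of non-overlapping cubes $X_1,\dots,X_n$. It is \emph{envy-free} if $V_i(X_i)\ge V_i(X_j)$ for all $i,j$, and \emph{$p$-proportional} if $V_i(X_i)\ge pV_i(C)$ for all $i$. Since the pieces are themselves usable shapes, these definitions agree with those of \cite{EFL}. We write $\PEF(C,n)$ for the largest $p$ such that an envy-free $p$-proportional allocation exists for all value measures.

\subsection{Fairness Guarantees.}
We normalize all measures to a common total $V_i(C)=N$ and try to give every agent value $1$. Call $N$ \emph{sufficient} if, for every $\eps\in(0,1)$ and all such measures with densities bounded away from zero, some allocation satisfies
\begin{equation}\label{eq:approx}
V_i(X_i)\ \ge\ \max\{1,V_i(X_j)\}-\eps\qquad\text{for all }i,j.
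\end{equation}

\begin{lemma}[Limit Lemma]\label{lem:limit}
If $N$ is sufficient, or is a limit of sufficient numbers, then $\PEF(C,n)\ge 1/N$.
\end{lemma}
\begin{proof}
Any measures of total $N$ can be approximated, uniformly over all pieces, by measures with densities bounded away from zero and a sufficient total. Apply \eqref{eq:approx} to these with $\eps\to0$. The set of allocations (allowing side-length $0$) is compact and the values are continuous on it, so a limit allocation is envy-free and gives everyone at least $1$.
\end{proof}

From now on the densities are bounded away from zero and $\eps$ is fixed. We use the following published result.

\begin{lemma}[Identical Valuations; {\cite[Subsection 5.5]{FS}}]\label{lem:same}
For every value measure $V$, square $Z$ and integer $k\ge1$, there is a packing of $k$ squares in $Z$, each of value at least $V(Z)/(2k)$.
\end{lemma}

\section{Preliminaries}\label{sec:prelim}

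\subsection{Thresholds and trimming.}
Let $\Delta$ be the standard simplex in $\mathbb R^n$, and write $t^+=\max\{t,0\}$. For $w\in\Delta$ let $V_w=\sum_i w_iV_i$. The \emph{support} of $w$ is the set of agents with $w_i>0$. A cube is \emph{$w$-large} if it is worth at least $1$ to some agent in the support. In particular, $V_w(Q)\ge1$ implies that $Q$ is $w$-large.

To each $x\in\Delta$ we attach thresholds $\tau_i(x)$ and a point $w(x)\in\Delta$:
\[
\tau_i(x)=1+N(1-2nx_i)^+,\qquad
w_i(x)=\frac{(2nx_i-1)^+}{\sum_j(2nx_j-1)^+}.
\]
These are continuous in $x$. We have $\tau_i(x)=1$ if $w_i(x)>0$, and $\tau_i(x)=N+1$ if $x_i=0$.

For a cube $Q$, let $Q^x$ be the largest concentric sub-cube with $V_j(Q^x)\le\tau_j(x)$ for all $j$. Values increase strictly as a cube grows, so $Q^x$ is continuous in $(Q,x)$. By the intermediate value theorem:

\begin{lemma}[Trimming Lemma]\label{lem:trim}
If $Q$ is $w(x)$-large, then $V_i(Q^x)=\tau_i(x)$ for some agent $i$. Any such agent has $x_i>0$.
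\end{lemma}

\subsection{Topological tools.}
The first tool is a standard form of Sperner's lemma.

\begin{lemma}\label{lem:onto}
If $f:\Delta\to\Delta$ is continuous and $f_i(x)=0$ whenever $x_i=0$, then $f$ is onto.
\end{lemma}

The \emph{independence complex} $\operatorname{Ind}(G)$ of a finite graph $G$ has the independent sets of $G$ as its simplices. We write $\eta(G)\ge k$ if $\operatorname{Ind}(G)$ is $(k-2)$-connected. For $k=1$ this means nonempty, and for $k=0$ it is no condition. Let $\Gamma[z]$ consist of the vertex $z$ and its neighbors.

\begin{lemma}\label{lem:conn}
(a) If $G$ is the disjoint union of $G_1$ and $G_2$, with $\eta(G_1)\ge k_1$ and $\eta(G_2)\ge k_2$, then $\eta(G)\ge k_1+k_2$.

(b) If $\eta(G-z)\ge k$ and $\eta(G-\Gamma[z])\ge k-1$, then $\eta(G)\ge k$.

(c) If the vertices have non-negative weights, every $\Gamma[z]$ has weight at most $D$, and the total weight exceeds $2(k-1)D$, then $\eta(G)\ge k$.
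\end{lemma}

Parts (a) and (b) are the usual connectivity bounds for a join and for attaching a cone \cite{Bjorner}. Part (c) follows from a theorem of Chudnovsky \cite{Chudnovsky} (see also \cite{Meshulam,AB}): if for every set of at most $2k-2$ vertices some vertex is adjacent to none of them, then $\eta(G)\ge k$.

\section{Envy-Free Division for Any Number of Agents}\label{sec:linear}

In this section $d$ is arbitrary and $q=2^d$. For a point $x\in\Delta$, write $V=V_{w(x)}$ and $\tau_i=\tau_i(x)$.

\subsection{Offers.}
An \emph{offer to $i$} is a cube $X$ with $V_i(X)\ge\tau_i-\eps$ and $V_j(X)\le\tau_j$ for all $j$. If $x_i=0$, there is no offer to $i$. The \emph{mass} $|\gamma|$ of a vector $\gamma\in\mathbb R^n_{\ge0}$ is the sum of its coordinates.

\begin{definition}
A vector $\gamma$ is \emph{realizable in} a region $Z$ if it is a finite sum of non-negative vectors $\gamma^k$ of mass at most $1$, and there are non-overlapping regions $Z_k\subseteq Z$ such that $Z_k$ contains an offer to $i$ whenever $\gamma^k_i>0$.
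\end{definition}

A sum of vectors realizable in non-overlapping regions is realizable in their union. A sum of vectors realizable in $Z$ is realizable in $Z$ if its mass is at most $1$.

For a finite set $\mathcal T$ of cubes, define
\[
b_i=\sum_{T\in\mathcal T}\Bigl(1-\frac{\tau_i-V_i(T^x)}{\eps}\Bigr)^+,
\qquad a(\mathcal T)=\frac{b}{\max\{1,|b|\}}.
\]
The vector $a(\mathcal T)$ is continuous in $x$ and in the cubes, has mass at most $1$, and is realizable in $\bigcup\mathcal T$. By the Trimming Lemma, its mass is exactly $1$ if some $T\in\mathcal T$ has $V(T)\ge1$.

\subsection{Dividing cubes.}
Let $\phi(v)=(v+q-2)/(2q-2)$.

\begin{lemma}[Continuous Quartering Lemma]\label{lem:quarter}
There is a vector $\gamma(Z)$, continuous in the cube $Z$ and in $x$, that is realizable in $Z$ and satisfies $|\gamma(Z)|\ge\max\{1,\phi(V(Z))\}$ whenever $V(Z)\ge1$.
\end{lemma}
\begin{proof}
For a corner $c$ of $Z$, let $Z_c(s)$ be the sub-cube at $c$ whose side is $s$ times that of $Z$. For $s\le1/2$, the $q-1$ cubes of
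\[
\mathcal T_c(s)=\{Z_{c'}(1-s):c'\ne c\}
\]
cover $Z\setminus Z_c(s)$ and do not overlap $Z_c(s)$. Let $s_c$ be the largest $s\in[0,1/2]$ for which some cube of $\mathcal T_c(s)$ has $V$-value at least $1$, or $0$ if there is none. By strict monotonicity of the values, $s_c$ is continuous. Put $S_c=Z_c(s_c)$ and $\chi_c=\min\{1,(V(S_c)-1)^+\}$, and define
\begin{align}
\gamma'(Z)&=\sum_c\gamma(S_c)+\sum_c\chi_c\Bigl(1-\sum_{c'\ne c}|\gamma(S_{c'})|\Bigr)^+a(\mathcal T_c(s_c)),\label{eq:g1}\\
\gamma(Z)&=\gamma'(Z)+(1-|\gamma'(Z)|)^+\,a(\{Z\}).\label{eq:g2}
\end{align}
For some $h>0$, every cube of side at most $h$ is worth at most $1-\eps$ to everyone, so $a$ vanishes on such cubes. Setting $\gamma=0$ on them is consistent with the formulas. Each $S_c$ has at most half the side of $Z$. Hence, by induction on $k$, the formulas define a continuous $\gamma$ on the cubes of side at most $2^kh$. We verify the two properties by the same induction. Note that \eqref{eq:g2} gives $|\gamma(Z)|\ge1$ whenever $V(Z)\ge1$.

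\emph{Realizability.} The cubes $S_c$ do not overlap. Suppose that term $c$ of the second sum in \eqref{eq:g1} is nonzero. Then $V(S_c)>1$, so $|\gamma(S_c)|\ge1$ and all other terms of that sum vanish. Term $c$ and the vectors $\gamma(S_{c'})$, $c'\neq c$, have total mass at most $1$, and they are realizable in $\bigcup\mathcal T_c(s_c)$, which does not overlap $S_c$. So $\gamma'(Z)$ is realizable in $Z$. If the last term of \eqref{eq:g2} is nonzero, then $|\gamma(Z)|\le1$. So $\gamma(Z)$ is realizable too.

\emph{Mass.} Since $\phi(q)=1$, we may assume $V(Z)>q$. Let $\nu\ge1$ be the number of cubes $Z_c(1/2)$ of $V$-value at least $1$. If $\nu\ge2$, then every $s_c$ equals $1/2$, and
\[
|\gamma(Z)|\ \ge\ \frac{V(Z)-(q-\nu)+\nu(q-2)}{2q-2}\ \ge\ \phi(V(Z)).
\]
If $\nu=1$, let $c$ be the corresponding corner. The best cube of $\mathcal T_c(s_c)$ has value exactly $1$. Hence $|a(\mathcal T_c(s_c))|=1$, and $v=V(S_c)$ satisfies $v\ge V(Z)-(q-1)>1$. By \eqref{eq:g1},
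\[
|\gamma(Z)|\ \ge\ |\gamma(S_c)|+\chi_c\ \ge\ \max\{1,\phi(v)\}+\min\{1,v-1\}.
\]
For $v\le2$ the right side is at least $v$, and for $v>2$ it is at least $\phi(v)+1$. In both cases it is at least $\phi(v+q-1)\ge\phi(V(Z))$.
\end{proof}

We can now prove the first theorem. Part (a) is the case $d=2$ of part (c).

\begin{restate}[Theorem \ref{thm:linear}(c)]
For $n\ge2$, $\PEF([0,1]^d,n)\ge 1/\bigl((2q-2)(n-1)-(q-2)\bigr)$.
\end{restate}
\begin{proof}
Let $N>(2q-2)(n-1)-(q-2)$. Then $|\gamma(C)|\ge\phi(N)>n-1$ for every $x$. By Lemma~\ref{lem:onto}, applied to $x\mapsto\gamma(C)/|\gamma(C)|$, there is an $x$ at which all coordinates of $\gamma(C)$ are equal. Each of them exceeds $1-1/n$.

Take regions $Z_k$ realizing this vector. The coordinates of any nonempty set $J$ of agents sum to more than $|J|-1$, and each region contributes at most $1$. So at least $|J|$ regions contain an offer to a member of $J$. By Hall's theorem, the agents can be given offers from distinct regions. These offers satisfy \eqref{eq:approx}. Thus $N$ is sufficient, and the Limit Lemma applies.
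\end{proof}

\section{Envy-Free Division for Many Agents}\label{sec:main}

In this section $d=2$, $n$ is large, and
\[
\delta=n^{-1/76},\qquad M=\lceil(1+5\delta)n\rceil,\qquad N=2M(1+2\delta),\qquad \rho=\delta^2/6000.
\]
Thus $N=2n+O(n^{75/76})$. We show that $N$ is sufficient.

\subsection{Rich mixtures and popular squares.}

\begin{definition}
A point $w\in\Delta$ is \emph{rich} if there is a packing of $700n$ squares, each worth at least $2$ to some agent in the support of $w$.
\end{definition}

Enlarging the support preserves richness.

Cut $C$ into at most $n^3$ vertical strips, and also into at most $n^3$ horizontal strips, so that every strip has $\sum_iV_i$-value at most $\delta/4$. For a square $Q$, let $Q^-$ be the union of the grid cells contained in $Q$. Four strips cover $Q\setminus Q^-$, so $V_i(Q^-)\ge V_i(Q)-\delta$ for all $i$. The \emph{popularity} of $Q$ at $w$ is
\[
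\ell_w(Q)=\sum_{i:\,V_i(Q^-)\ge1}w_i .
\]
A square of positive popularity is $w$-large. Define $\|w-w'\|=\max_Q|\ell_w(Q)-\ell_{w'}(Q)|$. Since $Q^-$ is a grid rectangle or empty, this maximum involves at most $n^{13}$ distinct linear forms.

\begin{lemma}[Popularity Lemma]\label{lem:pop}
If $w$ is not rich, there is a packing of at least $(1+4\delta)n$ squares with $\ell_w\ge2\rho$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:same} gives a packing of $M$ squares with $V_w(Q)\ge1+2\delta$, and hence $V_w(Q^-)\ge1+\delta$. Suppose one of them has $\ell_w(Q)<2\rho$. Agents with $V_i(Q^-)<1$ contribute at most $1$ to $V_w(Q^-)$. So some agent in the support has $V_i(Q)>\delta/(2\rho)=3000/\delta$. By Lemma~\ref{lem:same}, $Q$ contains a packing of $\lfloor750/\delta\rfloor\ge700/\delta$ squares, each worth at least $2$ to this agent. As $w$ is not rich, this happens for fewer than $\delta n$ of the $M$ squares.
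\end{proof}

\subsection{Selecting squares with small jumps.}
The next two lemmas are proved in Appendix~\ref{sec:app}. The first says that, as far as popularity is concerned, $\Delta$ behaves like a space of small dimension.

\begin{lemma}[Representatives Lemma]\label{lem:rep}
There are a finite set $E\subset\Delta$, an integer $m=O(\rho^{-6}\log^6n)$ and continuous functions $g_u:\Delta\to[0,\infty)$, $u\in E$, such that for every $w$:

(a) $g_u(w)=0$ for some $u$;

(b) at most $m$ elements $u$ have $g_u(w)\le1$, and all of them satisfy $\|w-u\|<\rho$.
\end{lemma}

\begin{lemma}[Separator Lemma]\label{lem:sep}
Let $\mathcal A$ be a finite family of squares of ply at most $m$, and let $r\ge m$ be an integer. One can delete at most $100|\mathcal A|\sqrt{m/r}$ members so that every connected component of the overlap graph of the rest has at most $140r$ members.
\end{lemma}

\begin{lemma}[Selection Lemma]\label{lem:select}
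One can assign a packing $P(w)$ to every $w\in\Delta$ so that:

(a) all squares of $P(w)$ are $w$-large;

(b) $|P(w)|\ge n$ unless $w$ is rich;

(c) for all $w'$ in some neighborhood of $w$, $P(w)\subseteq P(w')$ and $|P(w')|\le|P(w)|+n$.
\end{lemma}
\begin{proof}
For $u\in E$, let $P_u$ be a largest packing of at most $2n$ squares with $\ell_u\ge\rho$. Suppose $g_u(w)\le1$. Then $\|w-u\|<\rho$, so all squares of $P_u$ are $w$-large. If moreover $w$ is not rich, the Popularity Lemma gives $|P_u|\ge(1+4\delta)n$.

\emph{Separators.} An \emph{item} is a pair $(u,Q)$ with $Q\in P_u$. Let $r=\lceil200^2m^5/\delta^2\rceil$. For each nonempty $F\subseteq E$ with $|F|\le m$, there are at most $2nm$ items with $u\in F$, and their ply is at most $m$. Apply the Separator Lemma to them, and let $A_F$ be the set of surviving items. At most $\delta n/m$ items are deleted. For large $n$,
\begin{equation}\label{eq:small}
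140mr=O(\delta^{-74}\log^{36}n)\le\delta n.
\end{equation}

\emph{Scores.} Let $\beta_F(w)$ be the length of the set of $t\in[0,1]$ for which $\{u:g_u(w)\le t\}=F$. These functions are continuous and sum to $1$. The sets $F$ with $\beta_F(w)>0$ form a chain, so there are at most $m$ of them. For each item $\alpha$ choose $\xi_\alpha\in(1-\delta,1)$, with all these numbers linearly independent over $\mathbb Q$. The \emph{score} of $\alpha$ is
\[
\pi_\alpha(w)=\xi_\alpha-m\sum_{F:\,\alpha\notin A_F}\beta_F(w).
\]
A set of items is \emph{optimal at $w$} if it has the largest total score among sets whose squares do not overlap. Let $P(w)$ consist of the squares of the items that belong to \emph{every} optimal set.

Fix $w$, and fix $F$ with $\beta_F(w)\ge1/m$. Items outside $A_F$ have negative scores, so every optimal set lies in $A_F$. This proves (a).

\emph{Ties.} The optimization splits over the components of $A_F$. Call a component \emph{tied} if two optimal sets differ on it. Each tied component gives a nonzero integer vector $c$, supported on that component, with $\sum_\alpha c_\alpha\pi_\alpha(w)=0$. These vectors are linearly independent. If there were more than $m$ of them, some nonzero rational combination $c$ would satisfy $\sum_{\alpha\notin A_{F'}}c_\alpha=0$ for every $F'$ with $\beta_{F'}(w)>0$. Then $\sum_\alpha c_\alpha\xi_\alpha=0$, contrary to the choice of $\xi$. So at most $m$ components are tied. By \eqref{eq:small}, every optimal set has at most $|P(w)|+\delta n$ items.

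The scores are continuous, so a set that is optimal at a point $w'$ close to $w$ is also optimal at $w$. This proves (c).

Finally, let $w$ be not rich, and take $u$ with $g_u(w)=0$. This $u$ belongs to every $F'$ with $\beta_{F'}(w)>0$. Hence all but $\delta n$ of the items $(u,Q)$ belong to all the corresponding sets $A_{F'}$, and have scores above $1-\delta$. The optimal total score is therefore at least $(1-\delta)(1+3\delta)n\ge(1+\delta)n$. Every score is below $1$, so an optimal set has at least $(1+\delta)n$ items. This proves (b).
\end{proof}

\subsection{Reserve squares.}
At a rich point, $P(w)$ may be too small. We supplement it with a weighted reserve of squares, using the following planar fact.

\begin{lemma}[Shifting Lemma]\label{lem:shift}
Let $P$ and $H$ be packings, where each square of $H$ is worth at least $2$ to some agent in the support of $w$. There is a family of at least $|H|-4|P|$ $w$-large squares, of ply at most $5$, each overlapping at most one member of $P$.
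\end{lemma}
\begin{proof}
Discard the squares of $H$ whose interior contains a corner of a member of $P$. There are at most $4|P|$ of them. Let $Z$ be a remaining square, and let $Q\in P$ overlap it. No corner of $Q$ is interior to $Z$, so on one of the axes the projection of $Q$ contains that of $Z$. Thus $Q$ is at least as large as $Z$, and $Q\cap Z$ is a strip along a whole side of $Z$. Two such strips overlap unless they run along opposite sides. Hence $Z$ overlaps at most two members of $P$.

If it overlaps at most one, keep it. Otherwise, say it overlaps $Q_1$ on the left and $Q_2$ on the right. The right side of $Q_1$ cuts $Z$ into two rectangles, and one of them is worth at least $1$ to an agent in the support. Slide $Z$ horizontally to the position $Z'$ in which it still contains this rectangle and has the cut as a side. Then $Z'\subseteq Q_1$ or $Z'\subseteq(Z\setminus Q_1)\cup Q_2$, up to boundaries. So $Z'$ lies in $C$, is $w$-large, and overlaps only one member $Q$ of $P$. Replace $Z$ by $Z'$.

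We have $Z'\setminus Z\subseteq Q$, and the slide was perpendicular to a side of $Q$ that crosses $Z$. Different squares of $H$ crossed by the same side meet it in non-overlapping segments, so their shifted copies do not overlap. A point off all boundaries lies in at most one member of $H$ and in at most one member of $P$, which has four sides. So the ply is at most $1+4$.
\end{proof}

\begin{lemma}[Reserve Lemma]\label{lem:reserve}
There are packings $P^*(w)$, and non-negative weights $\lambda_w$ on a fixed finite set of squares that vary continuously with $w\in\Delta$, such that:

(a) the squares of $P^*(w)$ and the squares of positive $\lambda_w$-weight are $w$-large;

(b) if $|P^*(w)|<n$, then the total $\lambda_w$-weight is at least $330n$;

(c) each square of positive $\lambda_w$-weight overlaps squares (itself included) of total $\lambda_w$-weight at most $81$;

(d) for every $\sigma\subseteq\Delta$ of small enough diameter, $P^*(\sigma)=\bigcup_{w\in\sigma}P^*(w)$ is a packing, and each square that has positive weight at some point of $\sigma$ overlaps at most one member of it.
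\end{lemma}
\begin{proof}
Cover $\Delta$ by finitely many closed Euclidean balls $B_j$ with centers $p_j$, so small that every $w\in B_j\cap\Delta$ satisfies
\[
P(p_j)\subseteq P(w),\qquad |P(w)|\le|P(p_j)|+n,
\]
and has a support containing that of $p_j$. Put $J(w)=\{j:w\in B_j\}$ and
\[
P^*(w)=\bigcup_{j\in J(w)}P(p_j)\ \subseteq\ P(w).
\]
The balls are closed, so each $y\in\Delta$ has an open neighborhood $O_y$ on which $J(w)\subseteq J(y)$ and the support of $w$ contains that of $y$. Define a family $H_y$ as follows.
\begin{itemize}
\item If $|P(p_j)|\ge n$ for all $j\in J(y)$, let $H_y=\emptyset$. In this case $|P^*(w)|\ge n$ throughout $O_y$.
\item Otherwise some $j\in J(y)$ has $|P(p_j)|<n$. Then $p_j$ is rich, hence $y$ is rich, and $|P^*(y)|\le|P(y)|<2n$. The Shifting Lemma gives a family $H_y$ of at least $692n$ $y$-large squares, of ply at most $5$, each overlapping at most one member of $P^*(y)$.
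\end{itemize}
Take a finite partition of unity $\{\psi_y\}$ in which the closed support of $\psi_y$ lies in $O_y$. Let $\mu_w=\sum_y\psi_y(w)\mathbf 1_{H_y}$, counting repeated squares with multiplicity. If $|P^*(w)|<n$, only the second case contributes, so the total weight $|\mu_w|$ is at least $692n$.

Let $D_w(Z)$ be the total $\mu_w$-weight of the squares overlapping $Z$. A square that overlaps $Z$ and is at least as large has, in its interior, one of four points just inside the corners of $Z$. So such squares have total weight at most $4\cdot5$. Counting each overlapping pair from its smaller member gives
\[
\sum_Z\mu_w(Z)D_w(Z)\le40|\mu_w|.
\]
Hence at least half of the weight is on squares with $D_w(Z)\le80$. The weights
\[
\lambda_w(Z)=\mu_w(Z)\min\{1,(81-D_w(Z))^+\}
\]
are continuous and satisfy (a), (b) and (c).

For (d), consider the finitely many compact sets $B_j\cap\Delta$ and $\operatorname{supp}\psi_y$. If $\sigma$ has small enough diameter, those that meet $\sigma$ have a common point $z$. Then $P^*(\sigma)\subseteq P^*(z)$, which is a packing. A square with positive weight somewhere on $\sigma$ belongs to some $H_y$ with $z\in O_y$. It overlaps at most one member of $P^*(y)\supseteq P^*(z)$.
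\end{proof}

\subsection{Dividing squares.}
We now combine the selected squares with the reserve.

\begin{restate}[Theorem \ref{thm:main}]
For all large $n$, $\PEF([0,1]^2,n)\ge1/N$, where $N=2n+O(n^{75/76})$.
\end{restate}
\begin{proof}
For $x\in\Delta$, abbreviate $P^*(w(x))$ and $\lambda_{w(x)}$ to $P^*_x$ and $\lambda_x$. Triangulate $\Delta$ so finely that, for every face $\sigma$:
\begin{itemize}
\item Lemma~\ref{lem:reserve}(d) applies to $w(\sigma)$;
\item each $\tau_i$ varies by at most $\eps$ on $\sigma$;
\item $\sum_Z\bigl(\max_{x\in\sigma}\lambda_x(Z)-\min_{x\in\sigma}\lambda_x(Z)\bigr)\le1$.
\end{itemize}

\emph{Step 1: candidates.} Let $v$ be a vertex of the triangulation. A square $Q\in P^*_v$ is \emph{crowded at $v$} if the squares overlapping it have total $\lambda_v$-weight more than $164$. There are two kinds of candidates at $v$, regarded as distinct even when their squares coincide:
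\begin{itemize}
\item a \emph{main} candidate $(Q,v)$ for each $Q\in P^*_v$ that is not crowded at $v$;
\item a \emph{reserve} candidate $(Z,v)$ for each $Z$ with $\lambda_v(Z)>0$.
\end{itemize}
A reserve candidate $(Z,v)$ is a \emph{substitute} if $Z$ overlaps a square that is crowded at $v$.

Call a face $\sigma$ \emph{plain} if $|P^*_v|\ge n$ at all its vertices. Define a graph $G_\sigma$ on candidates at the vertices of $\sigma$, joining two candidates when their squares overlap. If $\sigma$ is plain, include only the main candidates and the substitutes. Otherwise include all candidates. Sub-faces of a plain face are plain, so $\sigma'\subseteq\sigma$ implies $\operatorname{Ind}(G_{\sigma'})\subseteq\operatorname{Ind}(G_\sigma)$. We claim that $\eta(G_\sigma)\ge n$ for every face $\sigma$.

\emph{Step 2: faces that are not plain.} Take a vertex $v$ of $\sigma$ with $|P^*_v|<n$. Give each reserve candidate $(Z,v)$ weight $\lambda_v(Z)$, and all other candidates weight $0$. The total weight is at least $330n$. The closed neighborhood of a reserve candidate has weight at most $81+1$, and that of a main candidate at most $164+1$. Lemma~\ref{lem:conn}(c) with $D=165$ gives $\eta(G_\sigma)\ge n$.

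\emph{Step 3: plain faces.} By Lemma~\ref{lem:reserve}(d), every candidate in $G_\sigma$ overlaps exactly one member $Q$ of the packing $\bigcup_{v\in\sigma}P^*_v$. This partitions the candidates into \emph{classes}. Each $Q\in P^*_v$ has a nonempty class, whether or not it is crowded at $v$. So there are at least $n$ classes. A main candidate is adjacent to everything else in its class and to nothing outside it.

Call a class \emph{heavy} if it contains a substitute. For the heavy class of $Q$, fix one vertex $v$ at which $Q$ is crowded. Give each substitute $(Z,v)$ in this class weight $\lambda_v(Z)$, and the other members of the class weight $0$. Each heavy class then has weight more than $164$. A square $Z$ receives weight in at most one class, so the closed neighborhood of any substitute has weight at most $82$. By Lemma~\ref{lem:conn}(c), the substitutes of any $k$ heavy classes induce a graph with $\eta\ge k$.

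This remains true when any set of main candidates from these classes is added. We use induction on the number added, simultaneously for all collections of heavy classes. Deleting a main candidate leaves $k$ classes, and deleting its closed neighborhood leaves $k-1$ classes, so Lemma~\ref{lem:conn}(b) gives the inductive step.

Each class that is not heavy is a nonempty clique and a component of $G_\sigma$. By Lemma~\ref{lem:conn}(a) it adds $1$ to $\eta$. Thus $\eta(G_\sigma)\ge n$, and the claim is proved.

\emph{Step 4: the allocation.} Every face has dimension at most $n-1$, and every $\operatorname{Ind}(G_\sigma)$ is $(n-2)$-connected. Extending over the faces in order of dimension, we obtain a continuous map from $\Delta$ to $\bigcup_\sigma\operatorname{Ind}(G_\sigma)$ that sends each $\sigma$ into $\operatorname{Ind}(G_\sigma)$.

Label each candidate $(Q,v)$ by an agent $i$ with $V_i(Q^v)=\tau_i(v)$. By the Trimming Lemma such an agent exists and has $v_i>0$. Send each candidate to the corner of $\Delta$ given by its label, and extend linearly. The composite map $\Delta\to\Delta$ satisfies the hypothesis of Lemma~\ref{lem:onto}, so its image contains the barycenter. Therefore some $G_\sigma$ has an independent set $(Q_1,v^1),\dots,(Q_n,v^n)$ with labels $1,\dots,n$.

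Give agent $i$ the square $X_i=Q_i^{v^i}$. These squares do not overlap. For all $i$ and $j$,
\[
V_i(X_i)=\tau_i(v^i)\ge1,\qquad
V_i(X_j)\le\tau_i(v^j)\le\tau_i(v^i)+\eps=V_i(X_i)+\eps.
\]
This is \eqref{eq:approx}. So $N$ is sufficient, and the Limit Lemma completes the proof.
\end{proof}

\section{Conclusion and future work.}\label{sec:future}
For a square land and square pieces, the envy-free guarantee is asymptotic to $1/(2n)$, which is the optimum for identical agents. The following questions remain.
\begin{itemize}
\item Is the envy-free guarantee exactly $1/(2n)$ for every $n\ge2$? This holds for $n=2$ \cite{EFL}. We have neither a proof nor a counterexample for any $n\ge3$. Our method cannot settle it, since it gives up squares at every separator and every tie.
\item For cubes of dimension $d\ge3$, does the envy-free guarantee also match the guarantee for identical agents asymptotically? Our proof of the Shifting Lemma works only in the plane.
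\item Can such divisions be found, with envy at most $\eps$, in time polynomial in $n$ and $1/\eps$?
\end{itemize}

\appendix
\section{Representatives and separators}\label{sec:app}

\subsection{Proof of the Representatives Lemma.}
Let $0<\theta<1$. Given $w$, sample $k=\lceil7\theta^{-2}\ln n\rceil$ agents independently according to $w$, and let $u\in\Delta$ be their empirical distribution. By Hoeffding's inequality,
\[
\Pr[\|w-u\|>\theta]\le 2n^{13}\exp(-2k\theta^2)<1.
\]
So the set $E_\theta$ of all empirical distributions of $k$ agents is a $\theta$-net of $\Delta$. It satisfies $\ln|E_\theta|\le L(\theta):=8\theta^{-2}\ln^2n$. Put
\[
E=E_{\rho/4},\qquad L_0=L(\rho/4),\qquad
\kappa=\frac{\rho}{4(L_0+3)},\qquad m=\lceil e^3(L(\kappa)+1)\rceil .
\]
Then $m=O(\rho^{-6}\log^6n)$. Draw independent exponential random variables $Y_u$ of mean $1$, for $u\in E$, and define
\[
s_u(w)=Y_u-\|w-u\|/\kappa,\qquad g_u(w)=\max_{u'\in E}s_{u'}(w)-s_u(w).
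\]
These functions are continuous, and (a) is immediate.

Fix $w'$. We claim that the probability that more than $m$ elements have $g_u(w')\le3$ is at most $(1-e^{-3})^m$. We may assume $|E|>m$. Condition on which $m$ elements have the highest values $s_u(w')$, and on the values of all the others. Let $t$ be the largest of those other values. By memorylessness, the $m$ excesses $s_u(w')-t$ are independent, and each is an exponential variable of mean $1$ plus a non-negative constant. The event requires all of them to be at most $3$, which proves the claim.

The probability that this event occurs for some $w'\in E_\kappa$ is at most $\exp(L(\kappa)-me^{-3})\le e^{-1}$. The probability that some $Y_u$ exceeds $L_0+2$ is at most $e^{-2}$. Fix an outcome in which neither happens.

Given $w$, choose $w'\in E_\kappa$ with $\|w-w'\|\le\kappa$. Each $s_u$ differs by at most $1$ between $w$ and $w'$, so $g_u(w)\le1$ implies $g_u(w')\le3$. Hence at most $m$ elements have $g_u(w)\le1$. Since $E$ is a $(\rho/4)$-net, $\max_{u'}s_{u'}(w)\ge-\rho/(4\kappa)$. So each of these elements satisfies
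\[
\|w-u\|\le\kappa(Y_u+1)+\rho/4\le\rho/2 .
\]
This proves (b). \qed

\subsection{Proof of the Separator Lemma.}
In this proof the auxiliary squares need not lie in $C$. If fewer than $r$ members remain, stop. Otherwise let $B$ be a smallest square containing at least $r$ members. Scale so that $B$ has side $1$, and let $tB$ be the concentric square of side $t$. Consider the members that meet $2B$.

Those of side more than $1/2$ each cover area at least $1/4$ inside $3B$. So there are at most $36m$ of them.

The others lie in $3B$. Each lies in one of the $100$ squares of side $3/4$ in $3B$ with corners on the grid of spacing $1/4$. By the minimality of $B$, there are fewer than $100r$ such members. Their total area is at most $9m$, so by the Cauchy--Schwarz inequality their sides sum to at most $30\sqrt{mr}$.

For $t$ uniform in $[1,2]$, the boundary of $tB$ meets a member of side $s$ with probability at most $2s$. So for some $t$ it meets the interiors of at most $60\sqrt{mr}+36m\le100\sqrt{mr}$ members. Delete these, and set aside the members contained in $tB$. The number set aside is between $r$ and $140r$, and they overlap none of the members that remain. Repeat with the remaining members. There are at most $|\mathcal A|/r$ rounds, so at most $100|\mathcal A|\sqrt{m/r}$ members are deleted in total. \qed

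\end{document}
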